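# The sharp ground-state threshold for the focusing log-supercritical Schrödinger equation, without symmetry

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $n\ge3$, and put
$$p=\tfrac4{n-2},\qquad 2^*=\tfrac{2n}{n-2},\qquad 2_*=\tfrac{2n}{n+2},\qquad q=\tfrac{2(n+2)}{n-2},\qquad \tilde H^k=\dot H^1\cap\dot H^k(\mathbb R^n).$$
We study
$$iu_t+\Delta u+g(|u|)|u|^pu=0,\qquad g(r)=\log^\gamma(2+r^2),\quad\gamma>0. \tag{1.1}$$
For a coefficient $h$, write
$$E_h(v)=\tfrac12\|\nabla v\|_2^2-\int F_h(|v|),\qquad F_h(r)=\int_0^rh(\rho)\rho^{p+1}d\rho .$$
The critical energy $E_c$ is the case $h\equiv1$. Let $W=(1+\frac{|x|^2}{n(n-2)})^{-(n-2)/2}$ and $G=\|\nabla W\|_2^2=\|W\|_{2^*}^{2^*}=nE_c(W)$.

### Previous results

Barely supercritical defocusing equations were studied by Tao [T] and Roy [R2, R3], among others. Colombo and Haffter [CH] treated slightly supercritical defocusing wave equations for data in bounded sets.

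For the focusing equation (1.1), the best result I know of is Roy's [R1]. Let $n\in\{3,4,5\}$ and $k>1$, with $k<4/3$ if $n=5$. Let $u_0$ be **radial**, with $M=\|u_0\|_{\tilde H^k}\gtrsim1$ and
$$E_c(u_0)<(1-\delta)E_c(W),\qquad\|u_0\|_{2^*}<\|W\|_{2^*}. \tag{1.2}$$
Roy proves scattering in $\tilde H^k$ provided that, for a large constant $\bar C$,
$$\min(1,k-1)^{-\gamma}\log^\gamma\Big(\bar C^{\bar C^{\bar C^{\delta^{-1/2}}}}M\Big)\le1+\delta/\bar C. \tag{1.3}$$
In particular, $\gamma$ must be exponentially small in $\delta^{-1/2}$.

For the energy-critical equation we use the following known theorem.

**Theorem A.** *Let $U$ be a maximal $C_t\dot H^1\cap L^q_{t,\rm loc}L^q_x$ solution of $iU_t+\Delta U+|U|^pU=0$, with $E_c(U)\le E_c(W)$ and $\|\nabla U(t_0)\|_2^2<G$ at some time. Then $U$ is global, and:*

1. *if $E_c(U)<E_c(W)$, then $U\in L^q(\mathbb R\times\mathbb R^n)$;*
2. *if $E_c(U)=E_c(W)$, then $U\in L^q_{t,x}$ on at least one half-line of time.*

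For radial data and $n\le5$, these are due to Kenig–Merle [KM] and Duyckaerts–Merle [DM1]. For general data, part 1 is due to Killip–Visan [KV] ($n\ge5$), Dodson [D] ($n=4$) and Su–Zhao [SZ2] ($n=3$). Part 2 is due to Su–Zhao [SZ1] ($n\ge5$, building on [DM1, LZ]), Ma–Miao–Murphy–Zheng [MMMZ] ($n=4$) and Chen–Wang [CW] ($n=3$).

The papers [SZ2, CW] are 2026 preprints, and we need them only for nonradial data in dimension three. In Roy's radial setting, [KM, DM1] suffice.

### New results

Let $s_n=\frac1{8(n-2)}$. Let $I_n=(1,\infty)$ for $n=3,4$, let $I_5=(1,2]$, and let $I_n=(1,1+s_n]$ for $n\ge6$. Define
$$W_A(x)=AW(x/\ell_A),\qquad\ell_A=(g(A)A^p)^{-1/2}.$$
This is the ground state of height $A$ for the critical equation with coupling constant $g(A)$. It satisfies
$$\|W_A\|_{\dot H^k}=g(A)^{\frac{2k-n}4}A^{\frac{2(k-1)}{n-2}}\|W\|_{\dot H^k}. \tag{1.4}$$

**Theorem 1.** *Let $n\ge3$ and $\Gamma\ge1$. There is $C=C(n,\Gamma)$ with the following property. Let $0<\gamma\le\Gamma$, $0<s\le s_n$ and $A\ge C^{1/s}$. Suppose $u_0\in\tilde H^{1+s}$ satisfies*
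$$E_g(u_0)\le\tfrac1n\|\nabla W_A\|_2^2,\qquad\|\nabla u_0\|_2\le\|\nabla W_A\|_2,\qquad\|u_0\|_{\dot H^{1+s}}\le\tfrac sC\|W_A\|_{\dot H^{1+s}}.$$
*Then the solution of (1.1) is global, scatters in $\tilde H^{1+s}$ in both time directions, and obeys*
$$\sup_t\|u(t)\|_{\dot H^{1+s}}\le C\|u_0\|_{\dot H^{1+s}}. \tag{1.5}$$
*If $n\le5$ and $u_0\in\tilde H^k$ with $k\in I_n$, then $u\in C(\mathbb R;\tilde H^k)$ and $u$ scatters in $\tilde H^k$.*

Theorem 1 requires no symmetry, no smallness of $\gamma$, and no gap $\delta$ below the threshold. In Roy's formulation it gives the following.

**Corollary 2.** *Let $n\ge3$, $k\in I_n$ and $0<\delta<1$. Let $u_0\in\tilde H^k$, not necessarily radial, satisfy (1.2), and put $M=\|u_0\|_{\dot H^1}+\|u_0\|_{\dot H^k}$. The solution is global and scatters in $\tilde H^k$ whenever*
$$0<\gamma\le\frac2{n-2}\cdot\frac{\delta}{\log\log(M+3)+2\log^+\frac1{k-1}+C_n}. \tag{1.6}$$

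Taking logarithms shows that (1.3) implies (1.6) when $\bar C$ is large. So Corollary 2 contains Roy's theorem, and replaces its exponential dependence on $\delta^{-1/2}$ by linear dependence on $\delta$. The factor $\log\log M$ is necessary (§7).

For fixed $\gamma$ we find the threshold for scattering with the bound (1.5), including its leading constant.

**Theorem 3.** *Fix $n\ge3$, $\gamma>0$, $k\in I_n$ and $\alpha>0$. Put $s=\min(k-1,s_n)$ and*
$$\Theta(M)=\Big(\frac{n-2}{k-1}\log M\Big)^{-\gamma(n-2)/2},$$
$$\mathcal D=\big\{u_0\in\tilde H^k:\ \|u_0\|_{\dot H^k}\le M,\ \ E_g(u_0)\le\alpha\Theta(M)E_c(W),\ \ \|\nabla u_0\|_2^2\le\alpha\Theta(M)G\big\}.$$
*For all sufficiently large $M$:*

* *(a) If $\alpha<1$, every $u_0\in\mathcal D$ gives a global solution that scatters in $\tilde H^k$ and obeys (1.5).*
* *(b) If $\alpha>1$, some radial $u_0\in\mathcal D\cap C_c^\infty$ gives a solution that either blows up in finite time or has $\sup_t\|u(t)\|_{\dot H^{1+s}}>M^\beta\|u_0\|_{\dot H^{1+s}}$. Here $\beta>0$ is independent of $M$.*
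* *(c) If $\alpha>(\frac n{n-2})^{(n-2)/2}$, some radial $u_0\in\mathcal D\cap C_c^\infty$ gives finite-time blow-up.*

I do not determine which alternative occurs in (b). The constants come partly from a compactness argument and are not effective.

The scattering results follow from a general theorem. Let $K\ge1$. Call $h\in C^2(0,\infty)$ **$(K,\varepsilon,s)$-admissible** if $h>0$, $h'>0$, $h(1)=1$ and, with $\kappa=h'(1)$:

* (H1) $r|h''(r)|\le Kh'(r)$ for $r>0$;
* (H2) $rh'(r)\le\varepsilon$ for $r\le1$, and $\kappa\le\varepsilon s$;
* (H3) $rh'(r)\le K\kappa h(r)$ for $r\ge1$.

**Theorem 4.** *There are $\varepsilon,c,C_0>0$, depending only on $n$ and $K$, with the following property. Let $0<s\le s_n$, let $h$ be $(K,\varepsilon,s)$-admissible, and suppose*
$$E_h(v_0)\le E_c(W),\qquad\|\nabla v_0\|_2^2\le G,\qquad\|v_0\|_{\dot H^{1+s}}\le cs.$$
*Then the solution of $iv_t+\Delta v+h(|v|)|v|^pv=0$ is global and scatters in $\tilde H^{1+s}$. Moreover,*
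$$\sup_t\|v(t)\|_{\dot H^{1+s}}\le C_0\|v_0\|_{\dot H^{1+s}},\qquad\|v\|_{L^q(\mathbb R\times\mathbb R^n)}^q\le C_0\log(1/\kappa).$$

This also covers the supercritical pure powers $h(r)=r^\kappa$, $0<\kappa\le\varepsilon s$.

**Method.** Scattering norms for the critical equation diverge at the threshold [DM2], so direct perturbation theory does not give constants uniform in $\delta$. We show instead that, outside two intervals of bounded scattering norm, the solution stays near the ground states (§4). We then show that this single visit, however long, increases the $\dot H^{1+s}$ norm by only a bounded factor (§5). The first step draws on Bourgain's concentration argument [B] and on [Ke, KM]. The second combines the modulation analysis of [DM1] with local smoothing.

## 2. Local theory

Write $\langle u,v\rangle=\operatorname{Re}\int u\bar v$ and $\delta_yv=v(\cdot+y)-v$. The $P_N$ are Littlewood–Paley projections. On a time interval $I$, put $L^q(I)=L^q(I\times\mathbb R^n)$ and
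$$S=L^\infty_tL^2_x\cap L^2_tL^{2^*}_x,\qquad\mathcal N=L^2_tL^{2_*}_x,\qquad\|Z\|_{S^s}^2=\sum_NN^{2s}\|P_NZ\|_S^2.$$
Define $\mathcal N^s$ in the same way. We use the Strichartz estimate [KT]
$$\|Z\|_S\lesssim\|Z(t_0)\|_2+\|(i\partial_t+\Delta)Z\|_{\mathcal N+L^1L^2},$$
and the following consequence of the Gagliardo–Nirenberg inequality:
$$\|v\|_{L^q}^q\lesssim\|v\|_{L^\infty L^{2^*}}^{q-2}\|\nabla v\|_{L^2L^{2^*}}^2. \tag{2.1}$$

Fix $0<s\le s_n$ and put $a=\frac{2n}{n-2-2s}-2^*\sim s$, so that $\dot H^{1+s}\subset L^{2^*+a}$. In this section $f(z)=h(|z|)|z|^pz$ is any nonlinearity whose real derivatives satisfy
$$|f^{(j)}(z)|\le C_f|z|^{p+1-j}\max(1,|z|)^{a/n},\qquad j=0,1,2,\quad z\neq0. \tag{2.2}$$
This includes (1.1) and $f_0(z)=|z|^pz$. For fixed $C_f$, all constants below are uniform in $s$.

Put $\vartheta=\frac1{n-2}$, $\sigma=\vartheta/2$ and $\Psi(z)=|z|^{3\vartheta}\max(1,|z|)^{a/n}$. Then
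$$|f'(z)-f'(z')|\lesssim(\Psi(z)+\Psi(z'))|z-z'|^\vartheta. \tag{2.3}$$
To see this, use the bound on $f'$ if $|z-z'|\ge\frac12\max(|z|,|z'|)$, and the bound on $f''$ otherwise. Define
$$[B]=\|B\|_{n/2}+\sup_{y\ne0}|y|^{-\sigma}\|\delta_yB\|_{n/(2+\sigma)},\qquad\rho_{N,N'}=\min(N/N',N'/N).$$

**Lemma 5.** *We have*
$$\|P_N(BP_{N'}Z)\|_{2_*}\lesssim[B]\,\rho_{N,N'}^\sigma\|P_{N'}Z\|_{2^*}. \tag{2.4}$$
*If $\sup_I\|v\|_{\tilde H^{1+s}}\le R$, then $[f'(v(t))]\lesssim_R1$ and*
$$\|f'(v)Z\|_{\mathcal N}\lesssim_R\|v\|_{L^q}^\vartheta\|Z\|_Y,\qquad\|f'(v)Z\|_{\mathcal N^s}\lesssim_R\|v\|_{L^q}^{\vartheta/2}\|Z\|_{S^s}. \tag{2.5}$$
*Here $Y=L^{q_1}L^{r_1}\supset S$ is the Strichartz space with $\frac1{q_1}=\frac12-\frac1{2(n+2)}$ and $\frac2{q_1}+\frac n{r_1}=\frac n2$.*

*Proof.* For $N\sim N'$, (2.4) is Hölder's inequality. Otherwise only frequencies $N''\sim\max(N,N')$ of $B$ contribute, and $\|P_{N''}B\|_{n/(2+\sigma)}\lesssim(N'')^{-\sigma}[B]$. Hölder's inequality and Bernstein's inequality at the lower frequency, which costs $\min(N,N')^\sigma$, give (2.4). The Lebesgue exponents are allowed because $\sigma\le\frac{n-2}2$.

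Sobolev embedding gives $\|\Psi(v)\|_{2n/3}\lesssim_R1$ and $\|\delta_yv\|_{2n/(n-1)}\lesssim|y|^{1/2}\|\nabla v\|_2$. With (2.3) and Hölder's inequality, these give $[f'(v)]\lesssim_R1$.

The first estimate in (2.5) follows from $|f'(v)|\lesssim\Psi(v)|v|^\vartheta$ and Hölder's inequality. Its geometric mean with (2.4) is
$$\|P_N(f'(v)P_{N'}Z)\|_{\mathcal N}\lesssim_R\|v\|_{L^q}^{\vartheta/2}\rho_{N,N'}^{\sigma/2}\|P_{N'}Z\|_S.$$
Since $s\le\sigma/4$, Schur's test gives the second estimate. ∎

A *solution* is a function $v\in C(I;\tilde H^{1+s})$ that lies in $L^q$ on compact subintervals and satisfies Duhamel's formula for $iv_t+\Delta v+f(v)=0$. The solutions in [R1] belong to this class.

**Lemma 6.** *Every $v_0\in\tilde H^{1+s}$ has a unique maximal solution. It has $\nabla v\in S\cap S^s$ on compact intervals, and it conserves $E_h$. If $\sup_I\|v\|_{\tilde H^{1+s}}\le R$, $\|v\|_{L^q(I)}\le L$ and $t_0\in I$, then*
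$$\|\nabla v\|_S+\|\nabla f(v)\|_{\mathcal N}\lesssim_{R,L}\|\nabla v(t_0)\|_2,\qquad\|\nabla v\|_{S^s}+\|\nabla f(v)\|_{\mathcal N^s}\lesssim_{R,L}\|v(t_0)\|_{\dot H^{1+s}}. \tag{2.6}$$
*If such bounds hold on the whole forward lifespan, then $v$ is forward global and scatters in $\tilde H^{1+s}$.*

*Proof.* Let $R=\|v_0\|_{\tilde H^{1+s}}$. Choose a short interval on which $\|e^{it\Delta}v_0\|_{L^q}+\|\nabla e^{it\Delta}v_0\|_Y\le\nu$. Consider the functions with
$$v-e^{it\Delta}v_0\in S,\qquad\|\nabla v\|_S+\|\nabla v\|_{S^s}\le CR,\qquad\|v\|_{L^q}+\|\nabla v\|_Y\le2\nu.$$
This set is complete for the metric $\|v-w\|_S$. For $\nu=\nu(R)$ small, the Duhamel map preserves it, by (2.1), (2.5) and $f(v)\in L^\infty L^{2_*}$. As in (2.5),
$$\|f(v)-f(w)\|_{\mathcal N}\lesssim_R(\|v\|_{L^q}+\|w\|_{L^q})^\vartheta\|v-w\|_S.$$
This gives both contraction and uniqueness.

To obtain (2.6), subdivide $I$ into intervals of small $L^q$ norm and use (2.5). By (2.6), $e^{-it\Delta}v(t)$ converges in $\tilde H^{1+s}$ at the ends of $I$. This gives continuation and scattering.

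For conservation of energy, put $v_N=P_{\le N}v$. Then
$$\tfrac d{dt}E_h(v_N)=\big\langle P_{\le N}f(v)-f(v_N),\ i\Delta v_N+iP_{\le N}f(v)\big\rangle.$$
On compact intervals the first entry tends weakly to zero in $L^2\dot W^{1,2_*}\subset L^2L^2$. Also $\nabla v_N$ converges strongly in $L^2L^{2^*}$, and $P_{\le N}f(v)$ converges strongly in $L^2L^2$. Integrate in time and let $N\to\infty$. ∎

## 3. Energy trapping

In §§3–5, $h$ is $(K,\varepsilon,s)$-admissible with $\varepsilon$ small, and constants depend only on $n$ and $K$. By (H3), $h(r)\le r^{K\kappa}$ for $r\ge1$. We take $\varepsilon$ so small that $K\kappa\le a/(2n)$. Then (2.2) holds with $C_f=C(n,K)$.

The sharp Sobolev inequality $\|v\|_{2^*}^2\le G^{-2/n}\|\nabla v\|_2^2$ gives
$$\|v\|_{2^*}^{2^*}\le\|\nabla v\|_2^2\le nE_c(v)\qquad\text{if }\|\nabla v\|_2^2\le G\ \text{ or }\ \|v\|_{2^*}^{2^*}\le G. \tag{3.1}$$
Define
$$d(v)=G-\|\nabla v\|_2^2,\qquad D(v)=E_h(v)-E_c(v),\qquad\omega(r)=|1-h(r)|+rh'(r).$$

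**Lemma 7.** *There are $c_1,d_0>0$ such that, if $\|v\|_{\dot H^{1+s}}\le c_1s$ and $E_h(v)\le E_c(W)$, then $E_c(v)\le E_c(W)+C\kappa$ and $d(v)\ne0$. If also $|d(v)|\le d_0$, then*
$$D(v)\gtrsim\kappa+\int(\omega+\omega^n)(|v|)\,|v|^{2^*}. \tag{3.2}$$

*Proof.* We have $D(v)=\int\Phi(|v|)$, where $\Phi(r)=\int_0^r(1-h(\rho))\rho^{p+1}d\rho$.

Let $r\le1$. By (H1), $h'\sim h'(r)$ on $[r/2,r]$, so $1-h(r/2)\gtrsim\omega(r)$. Also $1-h(r/2)\ge1-h(1/2)\gtrsim\kappa$, and $\omega(r)\le2$. Thus
$$\Phi(r)\gtrsim(\kappa+\omega(r)+\omega(r)^n)\,r^{2^*}\qquad(r\le1).$$

Let $r\ge1$. Then $\Phi(r)\ge-\omega(r)r^{2^*}$, and (H3) gives
$$\omega(r)\lesssim\kappa(1+\log r)r^{K\kappa}\lesssim(\kappa/s)r^{a/n}.$$
For small $c_1$, Sobolev embedding gives $\int|v|^{2^*+a}\lesssim c_1s$. Hence
$$\int_{|v|>1}|v|^{2^*}\lesssim c_1,\qquad\int_{|v|>1}(\omega+\omega^n)(|v|)\,|v|^{2^*}\lesssim c_1\kappa.$$
In particular $D(v)\ge-Cc_1\kappa$, which is the first claim.

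If $|d(v)|\le d_0$, it follows that
$$\|v\|_{2^*}^{2^*}=2^*\big(\tfrac12\|\nabla v\|_2^2-E_c(v)\big)\ge G-C(d_0+\kappa).$$
So $\int_{|v|\le1}|v|^{2^*}\ge G/2$ for small $d_0,\varepsilon,c_1$. The preceding bounds then give (3.2) if $c_1$ is small enough.

Finally, if $d(v)=0$, then (3.2) gives $E_c(v)<G/n$, contradicting (3.1). ∎

Call a solution **trapped** on $I$ if $E_h(v)\le E_c(W)$ and, for all $t\in I$,
$$\|v(t)\|_{\dot H^{1+s}}\le c_1s,\qquad d(t):=d(v(t))>0.$$

## 4. At most one long visit to the ground states

**Proposition 8.** *For every $\eta>0$ there are $\varepsilon>0$ and $L<\infty$, depending only on $n,K,\eta$, with the following property. If $v$ is trapped on $[t_-,t_+]\ni t_0$ and*
$$\|v\|_{L^q([t_-,t_0])}\ge L,\qquad\|v\|_{L^q([t_0,t_+])}\ge L,$$
*then $d(t_0)\le\eta$.*

*Proof.* Suppose not. Then there are $\varepsilon_j\to0$, exponents $s^{(j)}\in(0,s_n]$, admissible $h_j$, and trapped solutions $v_j$ such that
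$$\|\nabla v_j(0)\|_2^2\le G-\eta$$
and the $L^q$ norms on both sides of $t=0$ tend to infinity.

Define increasing times $t_j^m$, $m\in\mathbb Z$, by $t_j^0=0$ and $\|v_j\|_{L^q(J_j^m)}=1$, where $J_j^m=[t_j^m,t_j^{m+1}]$. Each is defined for large $j$. By (2.6), the Strichartz norms on $J_j^m$ are bounded uniformly in $j$ and $m$. We pass to diagonal subsequences freely.

**Step 1: concentration on each interval.** Fix $m$. Bernstein's inequality gives
$$\|P_{\le N_0}v_j\|_{L^q(J_j^m)}\lesssim(|J_j^m|N_0^2)^{1/q}.$$
So for some $N_0\sim|J_j^m|^{-1/2}$, the function $w=P_{>N_0}v_j$ has $L^q(J^m_j)$ norm at least $1/2$. Apply (2.1) and the refined Sobolev inequality [GMO]
$$\|w\|_{2^*}\lesssim\|\nabla w\|_2^{1-2/n}\Big(\sup_NN^{-\frac{n-2}2}\|P_Nw\|_\infty\Big)^{2/n}.$$
We obtain $\hat t_j\in J_j^m$, $x_j\in\mathbb R^n$ and $N_j\gtrsim|J_j^m|^{-1/2}$ with
$$|P_{N_j}v_j(\hat t_j,x_j)|\gtrsim N_j^{(n-2)/2}. \tag{4.1}$$
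The $\dot H^{1+s^{(j)}}$ bound and Bernstein's inequality force $N_j^{s^{(j)}}\lesssim1$.

**Step 2: limits.** Put
$$V_j(t,x)=N_j^{-\frac{n-2}2}v_j(\hat t_j+t/N_j^2,\ x_j+x/N_j),\qquad\tau_j^l=N_j^2(t_j^l-\hat t_j).$$
We may assume $\tau_j^l\to\tau^l\in[-\infty,\infty]$ for every $l$. Let $J=\bigcup_{l\geq1}(\tau^{-l},\tau^l)$. This is nonempty, because $\tau_j^m\le0\le\tau_j^{m+1}$ and $\tau_j^{m+1}-\tau_j^m\gtrsim1$.

The nonlinearity in the equation for $V_j$ is $\mathcal F_j=h_j(N_j^{(n-2)/2}|V_j|)f_0(V_j)$. Since $\kappa_j\le\varepsilon_js^{(j)}$, we have $\max(1,N_j)^{\kappa_j}\to1$. By (H2) and (H3), we may therefore assume that
$$h_j(N_j^{(n-2)/2}r)\to\mu\in[0,1]$$
locally uniformly on $(0,\infty)$, for a constant $\mu$. These coefficients are also uniformly bounded for bounded $r$.

The $V_j$ are bounded in $L^\infty\dot H^1$, and the $\partial_tV_j$ are bounded in $L^\infty\dot H^{-1}$. So we may assume $V_j\to V$ in $C_{\rm loc}(J;L^2_{\rm loc})$, and weakly in $\dot H^1$ at each time. By (4.1) and the bound on $\partial_tV_j$, we have $|P_1V_j(t,0)|\gtrsim1$ on a subinterval of $[\tau_j^m,\tau_j^{m+1}]$ that contains $0$ and has length $\gtrsim1$. Thus
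$$\|V\|_{L^q((\tau^m,\tau^{m+1}))}\ge c_0>0, \tag{4.2}$$
with $c_0$ independent of $m$.

Write $\psi_j=e^{-i\tau_j^0\Delta}V_j(\tau_j^0)=\mathcal U_jv_j(0)$, where $\mathcal U_j$ is unitary on $\dot H^1$. We may assume $\psi_j\rightharpoonup\phi$.

For each $l$, the functions $\mathbf 1_{(\tau_j^{-l},\tau_j^l)}\nabla\mathcal F_j$ are bounded in $\mathcal N(\mathbb R)$. Also $\mathcal F_j$ is bounded in $L^\infty L^{2_*}$ and tends to $\mu f_0(V)$ locally in measure. So the weak limit of these functions is $\mathbf 1_{(\tau^{-l},\tau^l)}\mu\nabla f_0(V)$. Free Schwartz waves belong to $L^2L^{2^*}$, so we can test the differentiated Duhamel formula against Schwartz functions and pass to the limit:
$$V(t)=e^{it\Delta}\phi+i\mu\int_{\tau^0}^te^{i(t-t')\Delta}f_0(V(t'))\,dt',\qquad t\in J. \tag{4.3}$$
This holds even if $\tau^0=\pm\infty$.

By weak lower semicontinuity, $\nabla V\in S((\tau^{-l},\tau^l))$ for each $l$. Hence $V\in C(J;\dot H^1)$, and $V(t)-e^{it\Delta}\phi\to0$ in $\dot H^1$ as $t\to\tau^0$. The $S$ norm $X$ of $\nabla V$ between $\tau^0$ and $t$ satisfies $X\lesssim\|\nabla\phi\|_2+X^{1+p}$. If $\|\nabla\phi\|_2$ were small, a continuity argument would contradict (4.2). So $\|\nabla\phi\|_2\gtrsim1$, uniformly in $m$.

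**Step 3: counting.** We now display the dependence on $m$. We may assume that, for each pair $m,m'$, the triple
$$\big(\log(N_j^m/N_j^{m'}),\ \ N_j^m(x_j^m-x_j^{m'}),\ \ (N_j^m)^2(\hat t_j^m-\hat t_j^{m'})\big)$$
either converges or tends to infinity. In the first case write $m\sim m'$. This is an equivalence relation.

If $m\not\sim m'$, then $\mathcal U_j^m(\mathcal U_j^{m'})^{-1}\to0$ in the weak operator topology. This is the usual orthogonality of profiles [Ke]. Bessel's inequality therefore gives $\sum\|\nabla\phi^m\|_2^2\le G$ over any set of pairwise inequivalent indices. So there are finitely many classes, and one of them is infinite.

Fix $m$ in an infinite class and drop the superscript again. If $m'\sim m$, then $V^{m'}$ is a rescaled space-time translate of $V$. So (4.2) gives
$$\|V\|_{L^q((\tau^{m'},\tau^{m'+1}))}\ge c_0\qquad\text{for all }m'\sim m. \tag{4.4}$$
Hence $\|V\|_{L^q(J)}=\infty$. In particular $\mu>0$, and $U=\mu^{1/p}V$ solves the critical equation on $J$.

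**Step 4: energy.** Let $r_j=e^{i\tau_j^0\Delta}(\psi_j-\phi)$. Then
$$\|\nabla\phi\|_2^2+\|\nabla r_j\|_2^2\le G-\eta+o(1),\qquad E_c(v_j(0))=E_c(e^{i\tau_j^0\Delta}\phi)+E_c(r_j)+o(1).$$
The second relation follows from the Brezis–Lieb lemma if $\tau^0$ is finite, and from $\|e^{i\tau_j^0\Delta}\phi\|_{2^*}\to0$ otherwise.

By (3.1), the function $\lambda\mapsto E_c(\lambda e^{it\Delta}\phi)$ increases on $[0,1]$, and $E_c(r_j)\ge\frac1n\|\nabla r_j\|_2^2$. Using (4.3) and Lemma 7, we get
$$E_c(U)=\lim_jE_c(\mu^{1/p}e^{i\tau_j^0\Delta}\phi)\le E_c(W)-\tfrac1n\limsup_j\|\nabla r_j\|_2^2.$$
Also $\|\nabla U(t)\|_2^2<G$ for $t$ near $\tau^0$. Since $U\notin L^q$, Theorem A(1) forces $E_c(U)=E_c(W)$, and hence $\psi_j\to\phi$ strongly.

Strong convergence would give $\phi^{m'}=0$ for any $m'\not\sim m$, which is impossible. So all indices are equivalent. By (4.4), $U$ has infinite $L^q$ norm on both sides of $\tau^0$. This contradicts Theorem A(2). ∎

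If the $v_j$ are radial, then (4.1) and the $L^{2^*}$ bound force $N_j|x_j|$ to be bounded. So $U$ is a translate of a radial solution, and only the radial case of Theorem A is needed.

## 5. No growth near the ground states

**Proposition 9.** *There is $\eta=\eta(n,K)>0$ such that, if $v$ is trapped on $I=[t_0,t_1]$ and $d\le\eta$ on $I$, then*
$$\sup_I\|v\|_{\dot H^{1+s}}\lesssim\|v(t_0)\|_{\dot H^{1+s}},\qquad\|v\|_{L^q(I)}^q\lesssim\log(1/\kappa).$$

Put $\Lambda=\frac{n-2}2+x\cdot\nabla$, $L_+=-\Delta-(p+1)W^p$ and $L_-=-\Delta-W^p$. For $w=w_1+iw_2$, put
$$H(w)=\tfrac12\langle L_+w_1,w_1\rangle+\tfrac12\langle L_-w_2,w_2\rangle.$$
We use two classical facts ([L], [BE]; see also [DM1, SZ1]).

* If $\|\nabla v\|_2^2\to G$ and $\|v\|_{2^*}^{2^*}\to G$, then the $\dot H^1$ distance from $v$ to the orbit of $W$ under phase, scaling and translation tends to zero.
* $H(w)\gtrsim\|w\|_{\dot H^1}^2$ if $w$ is orthogonal in real $\dot H^1$ to $W$ and to $\mathcal Z=\{iW,\Lambda W,\partial_1W,\dots,\partial_nW\}$.

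*Proof.* In this proof $o(\cdot)$ refers to $\eta\to0$.

**Step 1: decomposition.** By (3.2), $E_c(v)<E_c(W)$, so $G-C\eta\le\|v\|_{2^*}^{2^*}\le G$. The first fact and the implicit function theorem give
$$v(t,x)=e^{i\theta(t)}\lambda(t)^{-\frac{n-2}2}(W+w(t))\Big(\frac{x-\xi(t)}{\lambda(t)}\Big),\qquad w\perp_{\dot H^1}\mathcal Z,\qquad\|w\|_{\dot H^1}=o(1).$$
The parameters are $C^1$, since $v_t\in C(I;\dot H^{-1})$ and $\Delta\zeta\in\dot H^1$ for $\zeta\in\mathcal Z$.

Write $w=\nu W+w^\perp$ with $w^\perp\perp_{\dot H^1}W$. Then $H(w)=-\frac p2G\nu^2+H(w^\perp)$, and
$$0\ge E_h(v)-E_c(W)=D(v)+H(w)+o(\|w\|_{\dot H^1}^2),\qquad d=-2G\nu-\|w\|_{\dot H^1}^2.$$
Since $D(v)>0$, coercivity gives
$$\|w\|_{\dot H^1}\sim d,\qquad G\nu=-\tfrac d2+O(d^2),\qquad D(v)\lesssim d^2. \tag{5.1}$$
We have $|f'(z)-f_0'(z)|\lesssim\omega(|z|)|z|^p$. So (3.2) and (5.1) imply
$$\kappa\lesssim d^2,\qquad\|f(v)-f_0(v)\|_{2_*}\lesssim d^{1+2/n},\qquad\|f'(v)-f_0'(v)\|_{n/2}\lesssim d^{4/n}. \tag{5.2}$$

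**Step 2: integrability of $d$.** Introduce the time $\tau$ with $\partial_\tau=\lambda^2\partial_t$. Then
$$iw_\tau-L_+w_1-iL_-w_2=\Big(\theta_\tau+i\frac{\lambda_\tau}\lambda\Lambda+i\frac{\xi_\tau}\lambda\cdot\nabla\Big)(W+w)+e. \tag{5.3}$$
Here $\|e\|_{2_*}=o(d)$, by (5.2) and the differentiability of $f_0:L^{2^*}\to L^{2_*}$.

Pair (5.3) with $i\Delta\zeta$ for $\zeta\in\mathcal Z$. These test functions and their derivatives are $O(\langle x\rangle^{-n-2})$. The $w_\tau$ term vanishes. The coefficient matrix of the parameter derivatives is, up to signs, the Gram matrix of $\mathcal Z$ plus $O(d)$. Thus
$$|\theta_\tau|+|\lambda_\tau/\lambda|+|\xi_\tau/\lambda|\lesssim d. \tag{5.4}$$

Let $X=x\chi(x/R)$, where $\chi$ is a smooth cutoff equal to $1$ near the origin, and put $\psi=X\cdot\nabla W+\frac12(\operatorname{div}X)W$. Then $\psi$ is real and in $C_c^\infty$, and $\int\psi W=0$. Moreover $\psi\to W+\Lambda W$ in $\dot H^1$ as $R\to\infty$.

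Put $b=\int w_2\psi$. Pairing (5.3) with $\psi$ and using (5.4) gives, for fixed $R$,
$$b_\tau=-\langle w_1,L_+\psi\rangle+o(d).$$
Now $L_+(W+\Lambda W)=-pW^{p+1}$ and $\int w_1W^{p+1}=G\nu$. Fix $R$ large and then $\eta$ small. By (5.1), $b_\tau\le-\frac p4d$, while $|b|\lesssim d$. Therefore
$$\int_{\tau_1}^{\tau_2}d(\tau)\,\mathrm d\tau\lesssim d(\tau_1)+d(\tau_2)\qquad(\tau_1<\tau_2).$$

Apply this to the first and last points of the set $\{\tau:\rho/2\le d(\tau)\le\rho\}$. It shows that this set has measure $O(1)$, uniformly in $\rho$. Sum over dyadic $\rho$, and use $\sqrt\kappa\lesssim d\le\eta$:
$$\int d^\beta\,\mathrm d\tau\lesssim_\beta\eta^\beta\quad(\beta>0),\qquad\int\mathrm d\tau\lesssim\log(1/\kappa). \tag{5.5}$$

**Step 3: the remainder.** Apply a fixed phase rotation, translation and critical rescaling so that $(\theta,\lambda,\xi)(t_0)=(0,1,0)$. This replaces $h$ by a dilate. It preserves (5.2), the bound $[f'(v)]\lesssim1$, and the estimates to be proved, with the original $\kappa$. By (5.4) and (5.5), the parameters stay within $O(\eta)$ of $(0,1,0)$. In particular (5.5) holds with $\mathrm dt$ in place of $\mathrm d\tau$.

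Let
$$Q=e^{i\theta}\lambda^{-\frac{n-2}2}W\big((x-\xi)/\lambda\big),\qquad Z=\nabla(v-Q),\qquad B=f'(v)-f_0'(Q).$$
Then
$$-(i\partial_t+\Delta)Z=i\partial_t\nabla Q+f_0'(Q)Z+BZ+B\nabla Q. \tag{5.6}$$
By (2.3), (5.1), (5.2), (5.4) and $|Q|^p\lesssim\langle x\rangle^{-4}$, at each time we have
$$\|Z\|_2+\|\partial_t\nabla Q\|_{H^1}+\|\langle x\rangle f_0'(Q)Z\|_2\lesssim d,\qquad\|B\|_{n/2}\lesssim d^{1/n},\qquad[B]\lesssim1.$$

Place the first two terms on the right of (5.6) in $L^1L^2$ and the last two in $\mathcal N$. By (5.5), $\|Z\|_S\lesssim1+\eta^{1/n}\|Z\|_S$. Hence $\|Z\|_S\lesssim1$, and
$$\|v\|_{L^q(I)}^q\lesssim1+|I|\lesssim\log(1/\kappa).$$

We next estimate $Z$ in $S^s$. The term $\partial_t\nabla Q$ is $O(1)$ in $L^1\dot H^s$. The geometric mean of (2.4) and Hölder's inequality is
$$\|P_N(BP_{N'}\varphi)\|_{2_*}\lesssim d^{1/(2n)}\rho_{N,N'}^{\sigma/2}\|P_{N'}\varphi\|_{2^*}.$$
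So Schur's test and (5.5) give
$$\|BZ\|_{\mathcal N^s}\lesssim\eta^{1/(2n)}\|Z\|_{S^s},\qquad\|B\nabla Q\|_{\mathcal N^s}\lesssim\|d^{1/(2n)}\|_{L^2_t}\|W\|_{\dot H^{2+s}}\lesssim1.$$

The remaining term $\mathcal G=f_0'(Q)Z$ has no small coefficient. For it we use the local smoothing estimate [BK]
$$\big\|\langle x\rangle^{-1}|\nabla|^{1/2}e^{it\Delta}\varphi\big\|_{L^2(\mathbb R\times\mathbb R^n)}\lesssim\|\varphi\|_2.$$
By duality, $\|P_N\int e^{-it\Delta}\mathcal G\,\mathrm dt\|_2\lesssim N^{-1/2}\|\langle x\rangle\mathcal G\|_{L^2L^2}$ for any $\mathcal G$. Interpolate this with the trivial $L^1L^2$ bound. Then apply the homogeneous Strichartz estimate and the Christ–Kiselev lemma [CK], which applies because $4/3<2$. The result is
$$\Big\|P_N\int_{t_0}^te^{i(t-t')\Delta}\mathcal G(t')\,\mathrm dt'\Big\|_S\lesssim N^{-1/4}\|\langle x\rangle\mathcal G\|_{L^{4/3}L^2}\lesssim N^{-1/4}\|d\|_{L^{4/3}_t}\lesssim N^{-1/4}.$$
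Since $s\le1/8$, the frequencies $N\ge1$ contribute $O(1)$ to the $S^s$ norm. By Minkowski's inequality, the frequencies $N<1$ contribute $O(\|\mathcal G\|_{L^1L^2})=O(1)$.

Absorbing the $BZ$ term gives $\|Z\|_{S^s}\lesssim\|Z(t_0)\|_{\dot H^s}+1$. Thus
$$\sup_I\|v\|_{\dot H^{1+s}}\lesssim\|v(t_0)\|_{\dot H^{1+s}}+1.$$
Finally, $\|v(t_0)\|_{\dot H^{1+s}}\gtrsim\|P_{\ge1}v(t_0)\|_{\dot H^1}\ge\|P_{\ge1}W\|_{\dot H^1}-C\eta\gtrsim1$. ∎

**Proof of Theorem 4.** Take $\eta$ from Proposition 9, and then $\varepsilon$ and $L$ from Proposition 8. Suppose $\|v(t)\|_{\dot H^{1+s}}\le c_1s$ on $[0,T]$. Since $d(0)\ge0$, Lemma 7 and continuity show that $v$ is trapped there. Let
$$I_0=\{t\in[0,T]:\ \|v\|_{L^q([0,t])}\ge L,\ \ \|v\|_{L^q([t,T])}\ge L\}.$$

If $I_0$ is empty, then $\|v\|_{L^q([0,T])}\le2L$ and (2.6) applies on $[0,T]$. Otherwise $I_0$ is a closed interval on which $d\le\eta$, and each of the two remaining intervals has $L^q$ norm $L$. Apply Proposition 9 on $I_0$ and (2.6) on the other two.

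In either case, with $C_0=C_0(n,K)\ge1$,
$$\sup_{[0,T]}\|v\|_{\dot H^{1+s}}\le C_0\|v_0\|_{\dot H^{1+s}},\qquad\|v\|_{L^q([0,T])}^q\le C_0\log(1/\kappa).$$
Take $c=c_1/(2C_0)$. A continuity argument extends these bounds to the whole forward lifespan. Lemma 6 and time reversal finish the proof, after enlarging $C_0$. ∎

## 6. The logarithmic equation

### Proof of Theorem 1

Set
$$v(t,x)=A^{-1}u(\ell_A^2t,\ell_Ax),\qquad h(r)=g(Ar)/g(A). \tag{6.1}$$
Then $v$ solves the equation with coefficient $h$. The rescaling maps $W_A$ to $W$, and $E_h(v)=g(A)^{(n-2)/2}E_g(u)$. So, for $C$ large, the hypotheses on $u_0$ give those on $v_0$ in Theorem 4.

We check admissibility with $K=4\Gamma$. Writing $\mathcal L(r)=\log(2+r^2)$, we have
$$\frac{rg'}g=\frac{2\gamma r^2}{(2+r^2)\mathcal L},\qquad\frac{rg''}{g'}=\frac{2(\gamma-1)r^2}{(2+r^2)\mathcal L}+\frac{2-r^2}{2+r^2}.$$
The second identity gives (H1). For $A\ge2$, the first gives $\gamma/\mathcal L(A)\le\kappa\le2\gamma/\mathcal L(A)$, and hence (H3). It also gives $\kappa\le\varepsilon s$ when $A\ge C^{1/s}$ and $C$ is large. For $r\le A$,
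$$\frac{rg'(r)}{g(A)}\le\frac{2\gamma\mathcal L(r)^{\gamma-1}}{\mathcal L(A)^\gamma}\le\begin{cases}2\Gamma/\mathcal L(A),&\gamma\ge1,\\[2pt]3\gamma\mathcal L(A)^{-\gamma}\le3/\log\mathcal L(A),&\gamma<1.\end{cases}$$
So (H2) holds for large $C$, and Theorem 4 applies.

It remains to propagate $\tilde H^k$ regularity for $n\le5$. Let $f$ be the nonlinearity in (1.1). We know that $u\in L^\infty\tilde H^{1+s}\cap L^q$ and $\nabla u\in S(\mathbb R)$. Constants may now depend on $u$.

*The case $k\le2$.* Since $p>1$, we have $|f''(z)|\lesssim|z|^{p-1}g(|z|)$ with an increasing majorant. Also $|u|^{p-1}g(|u|)\in L^\infty L^{2^*/(p-1)}$. By Hölder's inequality and (2.5), on any interval,
$$\|\delta_y\nabla f(u)\|_{\mathcal N}\lesssim\big(\|u\|_{L^q}^\vartheta+\|\nabla u\|_{L^2L^{2^*}}\big)\|\delta_y\nabla u\|_S.$$
A finite subdivision of $\mathbb R$ gives $\|\delta_y\nabla f(u)\|_{\mathcal N(\mathbb R)}\lesssim\|\delta_y\nabla u_0\|_2$, uniformly in $y$. For $k<2$, the difference characterization of $\dot H^{k-1}$ gives
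$$\Big\|\int_Je^{-it\Delta}f(u)\,dt\Big\|_{\dot H^k}^2\lesssim\int\frac{\|\delta_y\nabla f(u)\|_{\mathcal N(J)}^2}{|y|^{n+2(k-1)}}\,dy.$$
Dominated convergence then yields continuity and scattering in $\dot H^k$. For $k=2$, letting $y\to0$ gives $\nabla^2f(u)\in\mathcal N(\mathbb R)$, with the same conclusion.

*The case $k>2$, $n=3,4$.* We now know that $u\in L^\infty\tilde H^2$. We claim that $u\in L^\infty_{t,x}$. For $n=3$ this is Sobolev embedding.

For $n=4$, we have $u\in L^\infty L^r$ for $4\le r<\infty$, and $\nabla u\in L^\infty(L^2\cap L^4)$. So $\nabla f(u)\in L^\infty L^{5/4}$ and $\nabla^2f(u)\in L^\infty L^{20/11}$. The dispersive estimate and $\dot W^{1,20/9}\subset L^5$ give
$$\|e^{i(t-t')\Delta}\nabla f(u(t'))\|_5\lesssim\min(|t-t'|^{-6/5},|t-t'|^{-1/5}).$$
Thus $u-e^{it\Delta}u_0$ is bounded in $L^4\cap\dot W^{1,5}\subset L^\infty$. Since $\tilde H^k\subset L^\infty$, the claim follows.

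In these dimensions $f$ is the polynomial $f_0$ times a smooth function. So a local $\tilde H^k$ solution exists, equals $u$, and continues while its norm is bounded. The fractional Leibniz rule, Moser's estimate for $g(|u|)-g(0)$, and the Gagliardo–Nirenberg inequality give
$$\||\nabla|^kf(u)\|_{2_*}\le C(\|u\|_\infty)\|u\|_{np}^p\|u\|_{\dot H^k}\lesssim\|\nabla u\|_{2^*}\|u\|_{\dot H^k}.$$
Since $\|\nabla u\|_{2^*}\in L^2(\mathbb R)$, another finite subdivision gives $u\in L^\infty\dot H^k$ and $|\nabla|^kf(u)\in\mathcal N(\mathbb R)$. Scattering follows. ∎

### Proof of Corollary 2

Take $\Gamma=1$, $s=\min(k-1,s_n)$ and
$$A=\big(C_1(M+3)/s\big)^{(n-2)/(2s)},$$
with $C_1=C_1(n)$ large. Then $A\ge C^{1/s}$. For $C_n$ large, $\gamma\le1$ and
$$1+\log\log(2+A^2)\le\log\log(M+3)+2\log^+\tfrac1{k-1}+C_n.$$
So (1.6) gives $(e^\gamma g(A))^{(n-2)/2}\le e^\delta$.

By (1.2) and (3.1),
$$\|u_0\|_{2^*}^{2^*}\le\|\nabla u_0\|_2^2\le nE_c(u_0)\le e^{-\delta}G\le\|\nabla W_A\|_2^2.$$
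Since $g\ge(\log2)^\gamma\ge1-\gamma/2$, we also get
$$E_g(u_0)\le\big(1+\tfrac{(n-2)\gamma}4\big)E_c(u_0)\le e^{\gamma(n-2)/2-\delta}\,\tfrac Gn\le\tfrac1n\|\nabla W_A\|_2^2.$$
Finally $1\le g(A)\le e^2$, so (1.4) gives $s\|W_A\|_{\dot H^{1+s}}\gtrsim C_1M\ge C_1\|u_0\|_{\dot H^{1+s}}$. Theorem 1 applies. ∎

## 7. Sharpness

For $u_0\in C_c^\infty$, the solution lies in $C_tH^1$, by the Strichartz estimate and $f(u)\in L^\infty_{\rm loc}L^{2_*}$. Also $f(u)\in L^2_{\rm loc}L^2$. So Glassey's virial identity [G] holds, by the usual mollification and truncation of the weight. Since $g$ increases, $g(r)r^{2^*}\ge2^*F_g(r)$, and hence
$$\frac{d^2}{dt^2}\int|x|^2|u|^2=8\|\nabla u\|_2^2-4n\int\big(g(|u|)|u|^{2^*}-2F_g(|u|)\big)\le\frac{16}{n-2}\big(nE_g(u_0)-\|\nabla u\|_2^2\big). \tag{7.1}$$
If the right side stays below a negative constant, the lifespan is finite.

### Proof of Theorem 3

(a) Take $A=M^{(1+b)(n-2)/(2(k-1))}$, where $b>0$ satisfies $(1+b)^{-\gamma(n-2)/2}>\alpha$. For large $M$ we have $g(A)^{-(n-2)/2}\ge\alpha\Theta(M)$. This gives the first two hypotheses of Theorem 1.

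By (1.4), the rescaled datum (6.1) satisfies $\|v_0\|_{\dot H^k}\le M^{-b+o(1)}$. Interpolation with $\|\nabla v_0\|_2^2\le G$ gives $\|v_0\|_{\dot H^{1+s}}\to0$, uniformly on $\mathcal D$. This gives the third hypothesis.

For (b) and (c), fix a nonzero real radial $\phi\in C_c^\infty$. Put $u_0=A\phi(x/\ell_A)$, with $A\to\infty$ chosen so that $\|u_0\|_{\dot H^k}=M$. Then $A=M^{(n-2)/(2(k-1))+o(1)}$. Also $g(Ar)/g(A)\to1$ for $r>0$, boundedly on bounded sets. Hence
$$\|\nabla u_0\|_2^2/\Theta(M)\to\|\nabla\phi\|_2^2,\qquad E_g(u_0)/\Theta(M)\to E_c(\phi).$$

(b) Approximating a multiple of $W$ slightly larger than $W$, choose $\phi$ with $E_c(\phi)<E_c(W)$ and $G<\|\nabla\phi\|_2^2<\alpha G$. Then $u_0\in\mathcal D$ for large $M$. Choose $b>0$ with $(1+b)^{\gamma(n-2)/2}E_c(\phi)<E_c(W)$.

Apply (6.1) with $A^{1+b}$ in place of $A$. For large $M$ the coefficient $h$ is admissible, and
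$$E_h(v_0)<E_c(W),\qquad\|\nabla v_0\|_2^2>G,\qquad\|v_0\|_{\dot H^{1+s}}=M^{-2\beta+o(1)},\quad\beta=\frac{sb}{2(k-1)}.$$
Suppose the $\dot H^{1+s}$ norm never grows by more than the factor $M^\beta$. Then $\|v(t)\|_{\dot H^{1+s}}\le c_1s$ throughout the lifespan. By Lemma 7 and continuity, $\|\nabla v(t)\|_2^2>G>nE_h(v_0)$ at all times. Scaling back, (7.1) gives finite-time blow-up.

(c) We have $E_c(\sqrt{\alpha'}\,W)<0$ exactly when $\alpha'>(\frac n{n-2})^{(n-2)/2}$. So we can choose $\phi$ with $E_c(\phi)<0$ and $\|\nabla\phi\|_2^2<\alpha G$. For large $M$, $u_0\in\mathcal D$ has negative energy, and (7.1) applies. ∎

### The factor $\log\log M$ in (1.6) is necessary

Fix a nonzero $\phi\in C_c^\infty$ satisfying (1.2), and let $u_0=\lambda^{(n-2)/2}\phi(\lambda x)$ with $\lambda$ large. Then $u_0$ satisfies (1.2), and $M\sim\lambda^{k-1}$. Since $F_g(r)\gtrsim g(r/2)r^{2^*}$, we have
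$$\int F_g(|u_0|)\ge c_\phi(\log M)^{\gamma/2}$$
for all $\gamma>0$ and $\lambda\ge\lambda_0(\phi,k)$. So the energy is negative, and the solution blows up, as soon as $\gamma\ge C_\phi/\log\log M$.
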